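# Continuous and Discontinuous Learning Transitions in the ReLU Soft Committee Machine: A Proof without Replicas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Gibbs learning in the ReLU soft committee machine with $K$ hidden units, $N$ Gaussian inputs and $P=\alpha NK$ noiseless examples, in the joint limit $K\to\infty$, $K/N\to0$. Without assuming replica or site symmetry, we prove that the hidden units specialize continuously at $\alpha_c=2\pi/\beta+(\pi-2)/2$, for every finite inverse temperature $\beta$. Just above $\alpha_c$ the student–teacher overlap matrix is close to a multiple of a signed permutation, and we obtain the exact critical amplitude. We also prove that at low positive temperature there is a second transition, near $\alpha=1$, at which the generalization error jumps. The proofs rest on a Gaussian equivalence for the free energy that requires no ansatz for the overlaps.

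## I. INTRODUCTION

The committee machine is the simplest network in which hidden units must divide a task among themselves. With few examples they remain interchangeable, and with many each follows one teacher unit [2]. For sigmoidal units, replica theory predicts that this specialization is abrupt [3]. For ReLU units, Oostwal, Straat and Biehl found a continuous onset at high temperature [4].

Afanah and Rosenow [1] extended the ReLU calculation to finite temperature. They obtained the threshold, the critical behavior and the large-sample law under a replica-symmetric, site-symmetric ansatz, whose validity they left open. Pérez Ortiz et al. [5] developed a replica theory for general activations with weight decay, in which the ReLU behavior can change from continuous to discontinuous. They describe the joint limit of $N$ and $K$ as heuristic. Barbier et al. [6] treated Bayes-optimal learning at extensive width, also by replicas.

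Proofs are available for Bayes-optimal committee machines at fixed $K$ [7] and for single perceptrons [8]. Neither covers the present problem. The width diverges, and a student at positive temperature trained on noiseless labels is not Bayes-optimal.

Here we prove that the threshold, the critical amplitude and the large-sample law of Ref. [1] are exact, however slowly $K$ diverges or $K/N$ vanishes. The one-to-one matching of student and teacher units, which the ansatz builds in, is derived. We then show that the phase diagram of Ref. [1] is incomplete: at low temperature the continuous transition is followed by a discontinuous one.

Replacing the network output by a Gaussian field is a familiar approximation [3,9], and exchanging samples one at a time is a standard way to justify such steps [10]. The difficulty here is that the student can develop strongly correlated groups of units at negligible entropy cost, and its output is then not Gaussian. We show that the quadratic loss is insensitive to this. The remaining analysis uses Guerra's interpolation [11] and a conditional second moment in the manner of Bolthausen and Subag [12].

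Section II defines the model and states the tools. Section III gives the results. The longer proofs are in the appendices.

## II. METHOD

Let $W$ and $B$ be the $K\times N$ matrices of student and teacher weights, divided by $\sqrt N$. The rows of $B$ are orthonormal. The rows of $W$ are arbitrary unit vectors, and $dW$ is their uniform probability measure. Put $Q=WW^\top$ and $R=WB^\top$. For a standard Gaussian input $\xi$ and $g(x)=\max(x,0)$,

$$D(W)=\frac1{\sqrt K}\sum_{i}\big[g(W_i\cdot\xi)-g(B_i\cdot\xi)\big],\qquad \varepsilon_g=\tfrac12\mathbb E D^2. \tag{1}$$

Independent inputs give copies $D_1,\dots,D_P$. For a set $A$ of students, define

$$Z(A)=\int_A dW\,e^{-\frac\beta2\sum_\mu D_\mu(W)^2},\qquad f(A)=-\frac{2}{NK}\,\mathbb E\ln Z(A). \tag{2}$$

We write $f$ when $A$ is the whole space, and $T=1/\beta$.

The limit is always $K\to\infty$, $K/N\to0$, $P/NK\to\alpha$, at fixed $0<\beta<\infty$. Relations between free energies hold up to terms that vanish in this limit. Auxiliary parameters, such as the width of the slices into which we cut an observable, tend to zero sufficiently slowly. A property is *typical* if its Gibbs probability tends to one in probability. Constants $c,C>0$ do not depend on $N$ or $K$, and $\|\cdot\|$ is the operator norm.

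Since $g(x)=(x+|x|)/2$, we have $D=\ell\cdot\xi+F(W)-F(B)$. Here $\ell=(W-B)^\top\mathbf 1/2\sqrt K$, and $F(W)$ is the centered version of $\sum_i|W_i\cdot\xi|/2\sqrt K$. Its covariance is

$$v(W,W')=\frac1K\sum_{i,j}k(W_i\cdot W'_j),\qquad k(q)=\frac{\sqrt{1-q^2}+q\arcsin q-1}{2\pi}=\frac{q^2}{4\pi}+\frac{q^4}{48\pi}+\cdots. \tag{3}$$

The function $k$ is even and has nonnegative Taylor coefficients. Also $|k'(q)|\le|q|/4$, so a perturbation of Frobenius norm $o(\sqrt K)$ to an overlap matrix of Frobenius norm $O(\sqrt K)$ changes $v$ by $o(1)$. With $t=k(1)=\frac14-\frac1{2\pi}$, set

$$w=v(W,B)\in[0,t],\qquad \zeta=|\ell|^2+v(W,W)-t\ge\frac{\|Q-I\|_F^2}{4\pi K}. \tag{4}$$

Then $\varepsilon_g=t-w+\zeta/2$.

**Lemma 1 (Gaussian equivalence).** Fix $\zeta_0$ and let $\mathcal W=\{\zeta\le\zeta_0\}$.

1. Uniformly in $A\subset\mathcal W$, $f(A)$ is unchanged if the $D_\mu$ are replaced by independent centered Gaussian fields with the same covariance.
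2. For $e^{o(P)}$ subsets of $\mathcal W$, $f(\bigcup_j A_j)=\min_j f(A_j)$. If $f(A)\ge f+c$, typical students are not in $A$.
3. If $\zeta_0$ is large enough, then $f=f(\mathcal W)$ and typical students are in $\mathcal W$.

Define the entropy cost $J$ on $[0,t)$ by $J(k(r))=-\frac12\ln(1-r^2)$, $0\le r<1$.

**Lemma 2 (volumes).**

1. The set $\{w\ge w_0\}$ has volume at most $e^{-NK[J(w_0)-o(1)]}$. The same bound holds for the probability of $v(U,U')\ge w_0$, where $U,U'$ are independent uniform orthonormal $K$-frames in dimension $N-o(N)$.
2. Let $mm^\top=\delta I$ and $mB^\top=\Delta I$, with $\delta<1$. Put $\Pi_1=\mathbf 1\mathbf 1^\top/K$ and $M=\Pi_1B+(I-\Pi_1)m$. Let $\Pi_E$ project onto a subspace $E$ of dimension $o(N)$ containing the rows of $M$. If $\kappa\to0$ slowly, the set
$$\mathcal N=\{W:\ \|W\Pi_E-M\|\le\kappa,\ \|Q-I\|\le\kappa\} \tag{5}$$
has volume at least $(1-\delta)^{NK/2}e^{-o(NK)}$. On it $\zeta\to0$. If $E$ contains the rows of $B$, also $w\to k(\Delta)$.

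The lemmas are proved in Appendices A and B. The set $\mathcal N$ is a union of orbits of the orthogonal maps fixing $E$ pointwise. By Jensen's inequality, a lower bound on $\mathbb E\ln Z$ that holds for every orbit average also holds for the average over $\mathcal N$.

In the Gaussian model, $F$ is a Gaussian field independent of $\xi$, and

$$D=X-(1-w/t)F(B),\qquad X=\ell\cdot\xi+F(W)-(w/t)F(B).$$

The field $X$ is independent of $F(B)$. Its covariance is $\ell\cdot\ell'+v-ww'/t$, and its variance is $s=t+\zeta-w^2/t$.

Slice $A\subset\mathcal W$ in $w$ and take the first moment of $Z$, either directly or conditionally on $y=(F_\mu(B))_{\mu\le P}$. Since $|y|^2/P\to t$, this gives

$$f(A)\ge\inf_A\,[2J(w)+\alpha\ln(1+2\beta\varepsilon_g)], \tag{6}$$

$$f(A)\ge\inf_A\,[2J(w)+\alpha\mathcal A(w,\zeta)],\qquad \mathcal A=\ln(1+\beta s)+\frac{(t-w)^2}{t(T+s)}. \tag{7}$$

In the other direction, Jensen's inequality on $\mathcal N$ with $m=\Delta B$ gives

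$$f\le 2J(w)+2\alpha\beta(t-w)\qquad\text{for every }w\in[0,t). \tag{8}$$

Near the threshold we need more precision. The copies $X_\mu$ are invariant in law under rotations of $\mathbb R^P$, so we may rotate $y$ onto the first axis. The sum of squared residuals can then be replaced by

$$\Big[F_1(W)-(t-w)\sqrt{P/t}\Big]^2+\sum_{\mu=2}^PX_\mu(W)^2, \tag{9}$$

where $F_1$ is an independent copy of $F$. Indeed, this changes only the first residual, by $O(\sqrt N)=o(\sqrt P)$ uniformly on $\mathcal W$. The Gibbs mean of $\sum_\mu D_\mu^2$ is at most its unweighted mean, which is $O(P)$. Hence $\mathbb E\ln Z(A)$ changes by $o(P)$.

## III. RESULTS AND DISCUSSION

Throughout this section,

$$\Lambda=T+t,\quad \gamma=\frac t\Lambda<1,\quad \alpha_c=2\pi\Lambda=\frac{2\pi}\beta+\frac{\pi-2}2,\quad \eta=\frac{\alpha}{\alpha_c}-1,$$

and $f_0=\alpha[\ln(1+\beta t)+\gamma]$.

### A. The unspecialized plateau

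**Theorem 1.** If $\alpha\le\alpha_c$, then $f\to f_0$. Typical students have $\varepsilon_g\to t$ and $\|R\|_F^2/K\to0$.

*Proof.* With $\omega=w/t$, we first show that

$$2\pi t\,\operatorname{artanh}\omega\le J(w)-\omega^2/10. \tag{10}$$

Put $w=k(r)$. Positivity of the Taylor coefficients gives $\omega\le r^2$ and $\arcsin r\le r(1+0.6r^2)$. The $r$-derivative of the left side is therefore at most

$$\frac{r(1+0.6r^2)}{1-r^4}\le\frac r{1-r^2}-0.4r^3.$$

Integration proves Eq. (10).

Since $s\ge(t-w)^2/t$, we have $\partial_\zeta\mathcal A\ge T/(T+s)^2$. At $\zeta=0$,

$$\mathcal A=\ln(1+\beta t)+\ln(1-\gamma\omega^2)+\frac{\gamma(1-\omega)^2}{1-\gamma\omega^2},\qquad -\partial_\omega\mathcal A\le\frac{2\gamma}{1-\gamma\omega^2}.$$

Thus $\alpha_c[\mathcal A(0,0)-\mathcal A(w,0)]$ is at most $4\pi t\operatorname{artanh}\omega$, and also at most $Cw$. Equations (7) and (10) give

$$f(A)\ge f_0+\inf_A\,[c(w^2+\zeta)-Cw\max(\eta,0)]. \tag{11}$$

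Appendix C shows that $f\le f_0$. So typically $w,\zeta\to0$, and $w\ge\|R\|_F^2/4\pi K$. ∎

### B. The onset of specialization

**Theorem 2.** Fix $\beta$, let $\eta>0$ be small, and put

$$\Delta^2=\frac{6(1-\gamma)}{5+\gamma}\,\eta. \tag{12}$$

Every limit point of $f$ equals

$$f_0-\frac{3(1-\gamma)}{5+\gamma}\,\eta^2+O(\eta^3). \tag{13}$$

Typical students satisfy

$$\varepsilon_g=t-\frac{\Delta^2}{4\pi}+O(\eta^{3/2}),\qquad \min_{\Pi}\frac1K\|R-\Delta\Pi\|_F^2=O(\eta^{4/3}), \tag{14}$$

where $\Pi$ ranges over signed permutation matrices. The implied constants depend only on $\beta$.

The two bounds on $f$ are proved in Appendices C and D. Equation (12) coincides with the amplitude predicted in Ref. [1]. Neither replica-symmetry breaking nor a site-asymmetric state changes the threshold, the order of the transition or this amplitude.

The matching in Eq. (14) does not follow from the threshold alone. The quadratic term of $k$, which fixes $\alpha_c$, is unchanged if $\Pi$ is replaced by any orthogonal matrix. The quartic term makes each student unit select a single teacher unit, and the cost of $\zeta$ makes different students select different teachers.

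### C. Many examples

**Theorem 3.** At fixed $\beta$, typical students have $\varepsilon_g=(1+o(1))/(2\alpha\beta)$ as $\alpha\to\infty$.

*Proof.* Since $k'(1)=1/4$,

$$2J(t-\varepsilon)=-\ln(8\varepsilon)+o(1)\qquad(\varepsilon\to0). \tag{15}$$

Equation (8) with $t-w=1/(2\alpha\beta)$ gives $f\le\ln(\alpha\beta/4)+1+o(1)$. Errors bounded away from zero are excluded, because the bound (6) then grows linearly in $\alpha$.

For small $\varepsilon_g=u/(2\alpha\beta)$, use $w\ge t-\varepsilon_g$ in Eq. (6). The bound becomes

$$\ln(\alpha\beta/4)+\alpha\ln(1+u/\alpha)-\ln u-o(1).$$

The $u$-dependent part increases for $u\ge2$ when $\alpha\ge2$. It tends to $u-\ln u$, which exceeds $1$ unless $u=1$. ∎

### D. High and low temperature

As $\beta\to0$ at fixed $\alpha\beta$, the bounds (6) and (8) meet and give the annealed theory of Ref. [4]. Low temperature brings a new feature.

**Theorem 4.** There are absolute constants $\varepsilon_0,C_0,\beta_0>0$ with the following property. Let $\beta\ge\beta_0$ and $\alpha_1=1+C_0/\ln\beta$. Typical students have

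- $\varepsilon_g>\varepsilon_0$ if $\alpha\le1$;
- $\varepsilon_g\notin[\beta^{-1/200},\varepsilon_0]$ if $1\le\alpha\le\alpha_1$;
- $\varepsilon_g<\beta^{-1/200}$ if $\alpha=\alpha_1$.

For large $\beta$ the equilibrium error therefore jumps by at least $\varepsilon_0/2$ somewhere in $[1,\alpha_1]$. This is well separated from $\alpha_c\approx0.57$.

*Proof.* Write $\hat f=f-\alpha\ln\beta$. We first show, in the original model, that

$$\hat f\le\alpha\ln[e(t+T/2)]. \tag{16}$$

Apply Lemma 2 with $m=0$ and $E$ spanned by $B^\top\mathbf 1$. The orthonormal frames with the same row sum as $B$ form one orbit $\mathcal O$. Every $W\in\mathcal N$ is within $o(1)$ in operator norm of $\mathcal O$, and such a displacement changes $D$ by $o(1)$ in $L^2$. By the exchange principle of Appendix A, we may replace each orbit by $\mathcal O$. On $\mathcal O$ we have $\ell=0$. By invariance we may also take the teacher uniform on $\mathcal O$.

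Given the inputs, let $p_T$ be the density of $(F_\mu(W))_\mu+\sqrt T\,z$, with $W$ uniform on $\mathcal O$ and $z$ standard Gaussian. The orbit partition function is $(2\pi T)^{P/2}p_T(y)$. Now $p_T$ is $p_{T/2}$ convolved with a Gaussian of variance $T/2$, so Jensen's inequality gives

$$\mathbb E\ln p_T(y)\ge\mathbb E\ln p_{T/2}\big(y+\sqrt{T/2}\,z\big)\ge-\frac P2\ln[2\pi e(t+T/2)].$$

The middle term is minus a conditional entropy, and the last step is the Gaussian maximum-entropy bound. This proves Eq. (16).

The decisive fact is $4et=e(1-2/\pi)<0.9878$. For large $\beta$ it gives

$$\hat f+\ln4\le-0.012+2\max(1-\alpha,0). \tag{17}$$

Put $a=(\alpha-1)\ln\beta$. Take $w=k(1-2T)$ in Eq. (8), so that $t-w\le T/2$. For $1\le\alpha\le\alpha_1$ and large $\beta$,

$$\hat f+\ln4\le1.1-a. \tag{18}$$

Choose $\varepsilon_0$ so that $\ln(1/2\varepsilon_0)\ge2$ and the error in Eq. (15) is below $0.001$ for $\varepsilon\le\varepsilon_0$. By Eq. (6), a slice $A$ with $\varepsilon_g\approx\varepsilon\le\varepsilon_0$ obeys

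$$\hat f(A)+\ln4\ge-0.001-(\alpha-1)\ln(1/2\varepsilon). \tag{19}$$

For $\alpha\le1$ this exceeds the bound (17), which proves the first claim.

For $\alpha\ge1$ and $\varepsilon\ge\beta^{-1/200}$, the right side of Eq. (19) is at least $-0.001-a/200$. This exceeds the bound (17) if $a\le2$, and the bound (18) if $a\ge2$. The second claim follows.

Finally, if $\varepsilon_g\ge\varepsilon_0$ on $A$ and $\alpha\le2$, Eq. (6) gives $\hat f(A)\ge-2\ln(1/2\varepsilon_0)$. With $C_0=2\ln(1/2\varepsilon_0)$, Eq. (18) excludes this set at $\alpha_1$. ∎

The constants are far from optimal. The jump is consistent with the saddle-point equations of Ref. [1], although it is not reported there. At $\beta=\infty$ those equations have a branch with $\delta=\Delta$ and

$$\alpha=\frac{\Delta\,[t-k(\Delta)]}{(1-\Delta)\,k'(\Delta)}=1+\frac{2\sqrt2}{3\pi}\sqrt{1-\Delta}+O(1-\Delta).$$

This branch starts at $\alpha_c$, passes $\alpha=1$ with $\Delta<1$, and folds back. The proof does not use this observation.

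## IV. CONCLUSION

The wide ReLU committee machine specializes continuously at every positive temperature, with the threshold and amplitude predicted by replica theory. At low temperature it also has a discontinuous transition near one example per weight. The activation function alone therefore does not decide whether the learning curve is continuous.

We have not proved the replica formula at intermediate $\alpha$, located the temperature at which the jump disappears, or determined the signs in Eq. (14). Non-Gaussian inputs and widths proportional to $N$ also lie outside the argument.

## APPENDIX A: GAUSSIAN EQUIVALENCE

*Uniform integrability.* Let $k_p$ be the coefficient of $q^{2p}$ in $k$. The component of $F(W)$ of Hermite degree $2p$ has variance

$$k_pK^{-1}\sum_{ij}Q_{ij}^{2p}\le4\pi k_p\,\mathbb EF(W)^2.$$

The $k_p$ are summable, and the moments of a Gaussian polynomial of fixed degree are comparable. Hence $Y_W=\ell\cdot\xi+F(W)$, divided by its $L^2$ norm, is uniformly square integrable over all $N,K,W$. In particular, $D^2$ is uniformly integrable on $\mathcal W$, and $\mathbb E|Y_W|\ge c\sqrt{t+\zeta}$. Equation (4) also gives $\|W\|\le CK^{1/4}$ on $\mathcal W$.

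*Truncation.* Consider any model with independent samples, uniformly square integrable residuals and a reference probability measure. Replace $D_\mu^2$ by $\min(D_\mu^2,L_0)$, one sample at a time. Each step increases $\ln Z$ by at most $\frac\beta2\langle(D_\mu^2-L_0)_+\rangle$, where the Gibbs average omits sample $\mu$. The mean of this quantity is uniformly small for large $L_0$. There are two consequences.

First, the truncated $\ln Z$ has bounded differences. McDiarmid's inequality gives, for every $a>0$,

$$\Pr(\ln Z>\mathbb E\ln Z+aP)\le e^{-c(a)P}.$$

Since $\ln Z\le0$ and $\mathbb E\ln Z\ge-CP$, this implies concentration of $P^{-1}\ln Z$ in $L^1$. A union bound then proves part 2 of Lemma 1, in both the original and the Gaussian model.

Second, we obtain an *exchange principle*. Suppose two residual fields have asymptotically equal $n$-point laws for every $n$, uniformly in the points. Then their free energies agree. To see this, exchange one truncated sample at a time. Its contribution is the logarithm of an average lying in $[e^{-\beta L_0/2},1]$. Approximate the logarithm uniformly by a polynomial, whose expectation involves only finitely many points.

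*Cells.* Put $L=K^{1/20}$. Since $\operatorname{Tr}Q=K$, at most $K/L$ squared singular values of $W$ exceed $L$. Approximate this low-rank part of $W$ to precision $K^{-2}$ by a net [13]. Let $\Pi$ project onto the row space of the net point, and approximate $W\Pi$ to the same precision.

This divides $\mathcal W$ into $\exp[O(NK\ln K/L)]=e^{o(P)}$ cells. On each cell, $\Pi$ is fixed and $\|W(I-\Pi)\|\le2\sqrt L$. The conditional mean $\bar D(W)=\mathbb E[D(W)\mid\Pi\xi]$ depends on $W$ only through $W\Pi$. It therefore equals a single random variable $S$, up to $o(1)$ in $L^2$. By part 2 it suffices to treat subsets of one cell.

*Conditional central limit theorem.* We use Stein's method as in Ref. [14]. Let $Y$ be a fixed linear combination of $D-\bar D$ at $n$ points of a cell. With $\xi'$ an independent input, put

$$\xi^r=\Pi\xi+(I-\Pi)\big(r\xi+\sqrt{1-r^2}\,\xi'\big),\qquad \Gamma=\int_0^1\nabla Y(\xi)^\top(I-\Pi)\nabla Y(\xi^r)\,dr.$$

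Gaussian integration by parts gives $\mathbb E[Yh(Y)\mid\Pi\xi]=\mathbb E[\Gamma h'(Y)\mid\Pi\xi]$. Solving the resulting equation for the characteristic function yields

$$\mathbb E\left|\mathbb E[e^{iY}\mid\Pi\xi]-e^{-\mathbb EY^2/2}\right|\le\tfrac12\mathbb E|\Gamma-\mathbb E\Gamma|.$$

The integrand of $\Gamma$ is a finite combination of terms $K^{-1}g'(U\xi)^\top Vg'(U'\xi^r)$. Here $U,U'$ are students or the teacher, and $V=U(I-\Pi)U'^\top$ has $\|V\|\le4L$.

Replacing the step $g'$ by a ramp of width $b$ changes such a term by $O(L\sqrt b)$ in $L^2$. The smoothed term has Lipschitz constant $O(LK^{-1/4}/b)$ in $(\xi,\xi')$. With $b=K^{-1/6}$, the Gaussian Poincaré inequality bounds the standard deviation of $\Gamma$ by $CLK^{-1/12}\to0$.

By the exchange principle, we may replace $D$ by $S+\tilde D$. Here $\tilde D$ is Gaussian, is independent of $S$, and has the covariance of $D-\bar D$. Likewise, the Gaussian model may be replaced by $S^G+\tilde D$, with $S^G$ Gaussian of variance $\mathbb ES^2$.

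*The non-Gaussian shift.* Condition on the vector $\mathbf S=(S_\mu)_{\mu\le P}$. The loss is quadratic and the copies of $\tilde D$ are rotation invariant, so the conditional mean of $\ln Z$ depends only on $|\mathbf S|$. Its gradient is at most $\beta(CP+|\mathbf S|^2)^{1/2}$. By uniform integrability, $|\mathbf S|^2/P-\mathbb ES^2\to0$ in $L^1$, and the same holds for $S^G$. The two free energies therefore agree. This proves part 1.

*Large $\zeta$.* The function $Y_W$ is convex in $\xi$ and centered. Ehrhard's inequality implies that it has the law of $\psi(z)$, with $z$ standard Gaussian and $\psi$ convex and nondecreasing [15].

For $0<r\le\mathbb E|Y_W|/4$, choose $z_1$ with $\psi(z_1)=-r$, and let $\sigma$ be the slope there. Convexity gives

$$\mathbb E|Y_W|/2\le r+\sigma\,\mathbb E(z_1-z)_+,\qquad \{|\psi|\le r\}\subset[z_1,z_1+2r/\sigma].$$

The product of $\mathbb E(z_1-z)_+$ and the largest Gaussian density on $[z_1,\infty)$ is bounded. Hence

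$$\Pr(|Y_W|\le r)\le Cr/\sqrt{t+\zeta}.$$

Since $F(B)$ has variance $t$, it follows that $\mathbb Ee^{-\beta D^2/2}\to0$ uniformly as $\zeta\to\infty$. Thus $\mathbb EZ(\zeta>\zeta_0)$ decays at an arbitrarily large exponential rate in $P$. Equation (8) gives $f(\mathcal W)\le2\alpha\beta t$, and part 3 follows.

## APPENDIX B: VOLUMES

Let $r_i$ be the norm of row $i$ of $R$. Positivity of the coefficients gives $\sum_jk(R_{ij})\le k(r_i)$. The variable $r_i^2$ has a beta distribution, and $K=o(N)$, so

$$\Pr(r_i\ge r)\le(1-r^2)^{N/2}e^{o(N)}.$$

The function $J$ is convex, because $J'(k(r))=2\pi r/[(1-r^2)\arcsin r]$ increases with $r$. Slicing each $r_i$ and applying Jensen's inequality proves part 1. For frames, the same tail bound holds for each row conditionally on the preceding rows.

For part 2, let $\Xi$ be a $K\times N$ matrix with independent centered Gaussian entries of variance $1/N$. Normalizing its rows produces $dW$. Put $\Sigma=I-MM^\top=(1-\delta)(I-\Pi_1)$. The law of $M+(\Sigma+\kappa^2I)^{1/2}\Xi$ has relative entropy

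$$\tfrac N2\big[K\kappa^2-\ln\det(\Sigma+\kappa^2I)\big]\le-\tfrac{NK}2\ln(1-\delta)+o(NK)$$

with respect to the law of $\Xi$. With probability tending to one, $\|\Xi\Xi^\top-I\|$ and $\|\Xi\Pi_E\|$ are $o(\kappa)$. The shifted matrix, with its rows normalized, then lies in $\mathcal N$. The entropy inequality for this event gives the volume bound.

On $\mathcal N$, the identity $M^\top\mathbf 1=B^\top\mathbf 1$ and the bound on $Q$ imply $\ell\to0$, and hence $\zeta\to0$. If $E$ contains the rows of $B$, then $R=\Delta I+(1-\Delta)\Pi_1+o(1)$, so $w\to k(\Delta)$.

## APPENDIX C: UPPER BOUND ON THE FREE ENERGY

We work with Eq. (9). For $\alpha\le\alpha_c$, take $m=0$ and let $E$ be the row space of $B$. All error terms in $\eta$ below are then absent. For $\alpha>\alpha_c$, take $\Delta^2=O(\eta)$ and construct $m$ as follows.

*Choice of the center.* The quadratic part of $F_1$ is $\operatorname{Tr}(WGW^\top)/\sqrt{4\pi K}$. Here $G$ is a symmetric Gaussian matrix with $\mathbb E[(x^\top Gx)(x'^\top Gx')]=(x\cdot x')^2$, independent of the higher-order part.

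Put $B_0=B$. Let $B_{j+1}$ be the orthonormal polar factor of the part of $B_jG$ orthogonal to $B_0,\dots,B_j$. Given the earlier steps, this part has independent Gaussian entries of variance $1/2$. Hence, with probability tending to one, in operator norm,

$$B_jGB_{j+1}^\top=\sqrt{N/2}\,(I+o(1)),\qquad B_jGB_j^\top=o(\sqrt N).$$

More distant blocks vanish.

Condition on $B_jG$ for $j<n$. On the orthogonal complement of $B_0,\dots,B_{n-1}$, the law of $G$ is unchanged. Let $E$ be spanned by $B_0,\dots,B_n$, and put

$$m=\Delta\sum_{j<n}\gamma^{j/2}B_j.$$

As $n\to\infty$ slowly, $\delta\to\Delta^2/(1-\gamma)$ and $\operatorname{Tr}(mGm^\top)=K\sqrt{2N\gamma}\,(\delta+o(1))$.

The rows of $B_jG$, $j<n$, lie in $E$. The conditional mean of $F_1$ is therefore constant on each orbit in $\mathcal N$. Up to vanishing errors, the first residual has mean $-z\sqrt P$ and variance $s_1$, and the others have variance $s$, where

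$$z=\frac{t-w}{\sqrt t}-\delta\sqrt{\frac\gamma{2\pi\alpha}},\qquad s_1=t-\frac{2\delta-\delta^2}{4\pi},\qquad s=t-\frac{w^2}t,\qquad w=k(\Delta).$$

We claim that the conditional first moment is accurate, in the sense that

$$f\le-\ln(1-\delta)+\alpha\ln(1+\beta s)+\frac{\alpha z^2}{T+s_1}+O(\eta^4). \tag{C1}$$

*Reverse hypercontractivity.* For a positive function $Y$ of Gaussian variables $x$, let $O_\rho Y(x)=\mathbb E'Y(\rho x+\sqrt{1-\rho^2}\,x')$. Borell's inequality [16] states that

$$\mathbb E\ln O_\rho Y\ge p^{-1}\ln\mathbb EY^p,\qquad p=1-\rho^2.$$

If $\mathbb EY=1$, Hölder's inequality gives $\mathbb EY^p\ge(\mathbb EY^2)^{p-1}$. Hence

$$\mathbb E\ln O_\rho Y\ge-\frac{\rho^2}{1-\rho^2}\ln\mathbb EY^2. \tag{C2}$$

The orbit partition function, divided by its conditional mean, has the form $O_\rho Y$. To define $Y$, divide each centered field by $\rho$. Then lower the temperature of each sample by $\rho^{-2}-1$ times its original variance. These temperatures are positive for a fixed $\rho$ close to one.

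*Second moment.* Two independent points of an orbit have overlap matrix $\delta I+(1-\delta)UU'^\top$, up to a negligible perturbation. Here $U,U'$ are uniform frames in $E^\perp$. Put $v_0=v(U,U')$.

Let $\theta_1$ be the conditional covariance of the first residual at the two points, divided by $\rho^2(T+s_1)$. Let $\theta_2$ be the covariance of $X_\mu$, divided by $\rho^2(T+s)$. Gaussian integration gives

$$\mathbb EY^2=\mathbb E_{U,U'}\exp\Big\{P\Big[\frac{z^2}{T+s_1}\,\frac{\theta_1}{1+\theta_1}-\frac12\ln(1-\theta_2^2)\Big]+o(P)\Big\}.$$

The bound on $k'$ shows that the covariance of $X_\mu$ has modulus at most $v_0+C(\eta\sqrt{v_0}+\eta^2)$.

For the first residual, the quadratic part involves only $(1-\delta)UU'^\top$. The higher-order part of $k$ has derivative $O(|q|^3)$. This covariance therefore lies between $0$ and $v_0+C(\eta v_0+\eta^4)$.

With $\theta=v_0/(\rho^2\Lambda)$, we obtain

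$$\theta_1\le\theta+C(\eta v_0+\eta^4),\qquad \theta_2^2\le\theta^2+C(\eta v_0+\eta^4).$$

Both stay bounded away from one if $\rho^2>\gamma$ and $\eta$ is small. Also $z^2/(T+s_1)=\gamma+O(\eta)$. Lemma 2 now yields

$$\frac{\ln\mathbb EY^2}{NK}\le\sup_{v_0}\big[\Theta(v_0/\rho^2)-J(v_0)+C\eta v_0\big]+C\eta^4,$$

where

$$\Theta(v)=\alpha_c\Big[\frac{\gamma v}{\Lambda+v}-\frac12\ln\Big(1-\frac{v^2}{\Lambda^2}\Big)\Big].$$

Differentiation shows that $x/(1+x)-\frac12\ln(1-x^2)\le\operatorname{artanh}x$ on $[0,1)$. Together with $\operatorname{artanh}(\gamma x)\le\gamma\operatorname{artanh}x$ and Eq. (10), this gives

$$\Theta(v)\le2\pi t\operatorname{artanh}(v/t)-\pi(1-\gamma)v\le J(v)-\pi(1-\gamma)v.$$

Since $t<\Lambda$, the derivative of $\Theta$ is bounded on a neighborhood of $[0,t]$. The last term therefore absorbs the effects of $\rho$ and $\eta$ when $1-\rho$ and $\eta$ are small. So $\ln\mathbb EY^2\le C\eta^4NK+o(NK)$, and Eq. (C2) proves Eq. (C1). For $\alpha\le\alpha_c$ this reads $f\le f_0$.

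*Expansion.* Put $p_0=\delta/(2\pi\Lambda)$ and $\omega=w/t$. Up to $O(\eta^3)$,

$$\frac{z^2}{T+s_1}=\gamma\,\frac{(1-\omega-p_0/\sqrt{1+\eta})^2}{1-p_0+p_0\delta/2}=\gamma\Big[1-2\omega+\omega^2-p_0\Big(1-\eta+\frac\delta2\Big)\Big],$$

and $\ln(1+\beta s)=\ln(1+\beta t)-\gamma\omega^2$. Using $\alpha p_0=(1+\eta)\delta$, we find

$$f\le f_0+(1-\gamma)\Big(\delta+\frac{\delta^2}2\Big)-4\pi(1+\eta)k(\Delta)+O(\eta^3)=f_0-\eta\Delta^2+\frac{5+\gamma}{12(1-\gamma)}\Delta^4+O(\eta^3).$$

The choice (12) gives the upper bound in Eq. (13).

## APPENDIX D: LOWER BOUND AND MATCHING OF THE UNITS

Let $\Delta$ be as in Eq. (12). By Eq. (11) and Appendix C, we may restrict to $w\le C\eta$ and $\zeta\le C\eta^2$.

Divide this set into $e^{o(P)}$ classes. A class $A$ fixes slices of $w$, $\zeta$, every row norm $r_i$, and every $\hat r_i=\max_j|R_{ij}|$. It also fixes an index $j(i)$ attaining each maximum. By Lemma 1 it suffices to bound each class.

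*Decoupling the rows.* In Eq. (9), average over the $X_\mu$ by Jensen's inequality. For the first residual $x$, use

$$-\frac{\beta x^2}2\le a\sqrt P\,x+\frac{a^2PT}2,\qquad a=\frac{t-w}{\sqrt t\,\Lambda}.$$

The remaining random field $a\sqrt PF_1$ has covariance $b^2N\sum_{ij}k(W_i\cdot W_j')$, where $b^2=\alpha a^2=2\pi\gamma(1+O(\eta))$. For any $\delta_i\in[0,1)$, positivity and convexity of $k$ give

$$\sum_{ij}k(W_i\cdot W_j')\ge\sum_i\big[k(\delta_i)+k'(\delta_i)(W_i\cdot W_i'-\delta_i)\big].$$

Now apply Guerra's interpolation [11]. Once half of each variance is subtracted, its derivative is $-\frac12$ times the Gibbs mean of the difference of covariances. Hence $\mathbb E\ln Z(A)$ can only increase if $a\sqrt PF_1$ is replaced by

$$b\sqrt N\sum_i\sqrt{k'(\delta_i)}\,h_i\cdot W_i+\frac{b^2N}2\Big\{Kv(W,W)-\sum_i\big[k(\delta_i)+(1-\delta_i)k'(\delta_i)\big]\Big\},$$

with independent standard Gaussian vectors $h_i$.

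The terms in the exponent that involve neither $h_i$ nor $\delta_i$ sum to $NK/2$ times

$$\alpha\Big[-\ln(1+\beta s)-\frac{2a(t-w)}{\sqrt t}+a^2\big(T+v(W,W)\big)\Big]\le-f_0+4\pi(1+\eta)w-2\pi(1-\gamma)\zeta+O(\eta^4).$$

Here we used $a^2\le\gamma/\Lambda$ and $v(W,W)\le t+\zeta$. Keep half of the $\zeta$ term inside the integral, and evaluate the rest on the class. Dropping the constraints on $w$ and $\zeta$ leaves a product integral, multiplied by the Gibbs average of $e^{-cP\zeta}$ in that product.

*One row.* Let $x$ be the component of $W_i$ along the part of $h_i$ orthogonal to the teacher. To leading order, the logarithm of the row integral, multiplied by $2/N$, is at most

$$\sup_x\Big[2b\sqrt{k'(\delta_i)}\,x+\ln(1-r_i^2-x^2)\Big]\le\ln(1-\delta_i)+\frac{\delta_i-r_i^2}{1-\delta_i}+(1-\delta_i)b^2k'(\delta_i).$$

The inequality uses the tangent to the logarithm at $1-\delta_i$. The quartic term of $k$ gives

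$$\sum_jk(R_{ij})\le k(r_i)-\frac{r_i^2(r_i^2-\hat r_i^2)}{48\pi}.$$

Row $i$ therefore contributes at most $[\Psi_i-r_i^2(r_i^2-\hat r_i^2)/12]/K$ to $f_0-f(A)$, where

$$\Psi_i=4\pi(1+\eta)k(r_i)+\ln(1-\delta_i)+\frac{\delta_i-r_i^2}{1-\delta_i}-b^2k(\delta_i).$$

Fix a small $r_0$, depending only on $\beta$. If $r_i>r_0$, take $\delta_i=r_i^2$. Equation (10) then gives $\Psi_i\le C\eta-cr_i^4$. If $r_i\le r_0$, take $\delta_i=r_i^2/(1-\gamma)$, which gives

$$\Psi_i=\eta r_i^2-\frac{5+\gamma}{12(1-\gamma)}r_i^4+O(r_i^6+\eta r_i^4).$$

In both cases, for small $\eta$,

$$\Psi_i\le\frac{3(1-\gamma)}{5+\gamma}\eta^2-c(r_i^2-\Delta^2)^2+O(\eta^3).$$

*Two rows with the same teacher.* Call row $i$ good if

$$|r_i^2-\Delta^2|+r_i^2-\hat r_i^2\le\Delta^2\eta^{1/3}.$$

Choose a maximal collection of $n_c$ disjoint pairs of good rows with equal $j(i)$. Each pair has $|R_i\cdot R_{i'}|\ge3\Delta^2/4$.

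Average the product Gibbs measure over the $h_i$. Given $R$, the components $W_i^\perp$ orthogonal to the teacher then have independent uniform directions. For each pair, $|W_i^\perp\cdot W_{i'}^\perp|\ge\Delta^2/4$ has probability at most $2e^{-(N-K)\Delta^4/32}$. Otherwise $|Q_{ii'}|\ge\Delta^2/2$, and by Eq. (4) the pair contributes at least $c\Delta^4/K$ to $\zeta$. Jensen's inequality gives

$$\mathbb E\ln\langle e^{-cP\zeta}\rangle\le-c'N\Delta^4n_c+o(P).$$

*Conclusion.* Collecting the terms,

$$f(A)\ge f_0-\frac{3(1-\gamma)}{5+\gamma}\eta^2-O(\eta^3)+c\Big\{\zeta+\frac{\eta^2n_c}K+\frac1K\sum_i\big[(r_i^2-\Delta^2)^2+r_i^2(r_i^2-\hat r_i^2)\big]\Big\}.$$

Together with Appendix C, this proves Eq. (13). It also shows that the expression in braces is typically $O(\eta^3)$.

Consequently $K^{-1}\sum_i|r_i^2-\Delta^2|=O(\eta^{3/2})$ and $K^{-1}\sum_ir_i^4=O(\eta^2)$. So $w=\Delta^2/4\pi+O(\eta^{3/2})$, which gives the first part of Eq. (14).

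By Markov's inequality, the fraction of rows that are not good is $O(\eta^{1/3})$. Also $n_c/K=O(\eta)$. After these rows and the chosen pairs are removed, $i\mapsto j(i)$ is injective. Extend it to a permutation and attach the signs of $R_{i,j(i)}$, obtaining $\Pi$.

Each remaining row contributes $O(\eta^{4/3})$ to $\|R-\Delta\Pi\|_F^2$. Each removed row contributes at most $4\Delta^2+2|r_i^2-\Delta^2|$, for a total of $O(K\eta^{4/3})$. This proves the second part of Eq. (14). ∎
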